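\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{unnumberedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Exp}{exp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\EDfin}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\covED}{\operatorname{cov}^*(\EDfin)}
\newcommand{\nonM}{\operatorname{non}(\mathrm{meager})}

\numberwithin{equation}{section}

\title{Pseudocompact MAD families and the splitting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

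\begin{document}

\begin{abstract}
We prove that some maximal almost disjoint family has an Isbell--Mr\'owka space with pseudocompact Vietoris hyperspace whenever $\mathfrak s=\mathfrak c$, whenever there is a $P_{\mathfrak b^+}$-point, whenever $\mathfrak s<\mathfrak b<\nonM$, and whenever $\mathfrak s=\mathfrak b$. No bound on the continuum and no pcf hypothesis is used. It follows that $\mathfrak b$, $\mathfrak s$ and $\mathfrak c$ are three different cardinals in any model without such a family.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Exp(X)$ be the set of nonempty closed subsets of a space $X$, with the Vietoris topology. Compactness passes from $X$ to $\Exp(X)$, but its weakenings are harder to control. Ginsburg \cite{Ginsburg} showed that if a Tychonoff space has a pseudocompact hyperspace, then its finite powers are pseudocompact. He asked about the countable power, and asked for a description of the spaces whose hyperspace is pseudocompact.

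The Isbell--Mr\'owka spaces $\Psi(\mathcal A)$ are a good test for these questions. For an infinite almost disjoint family $\mathcal A$, both $\Psi(\mathcal A)$ and $\Psi(\mathcal A)^\omega$ are pseudocompact exactly when $\mathcal A$ is maximal (MAD). Call $\mathcal A$ \emph{pseudocompact} if $\Exp(\Psi(\mathcal A))$ is pseudocompact. Hru\v s\'ak, Hern\'andez-Hern\'andez and Mart\'inez-Ruiz \cite{HHM} proved that all MAD families are pseudocompact under $\mathfrak p=\mathfrak c$, and that some MAD family is not under $\mathfrak h<\mathfrak c$. They left the following question.

\begin{problem}[{\cite[Problem~4.3]{HHM}}]\label{prob:main}
Is the existence of a pseudocompact MAD family provable in ZFC?
\end{problem}

Each of the following is known to yield such a family.
\begin{enumerate}[label=(\alph*)]
\item The space $\omega^*$ is not covered by $\mathfrak c$ nowhere dense sets. This is equivalent to the pseudocompactness of all MAD families \cite{GHRTT}.
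\item There is a $P_{\mathfrak c}$-point \cite{GHRTT}.
\item $\mathfrak a<\mathfrak s$ \cite{CorralRodrigues}.
\item The principle $\diamondsuit(\mathfrak b)$ holds (Corral and Rodrigues; see \cite[Section~1]{RY}).
\item $\mathfrak b=\mathfrak c$. This is a recent theorem of Rodrigues and Ynone \cite{RY}.
\end{enumerate}
Here a \emph{$P_\lambda$-point} is a free ultrafilter which contains a pseudointersection of any fewer than $\lambda$ of its members.

Each hypothesis in this list either provides a small MAD family or forces $\mathfrak b$ or $\mathfrak s$ to equal $\mathfrak c$. Three of the four cases of our main theorem do not mention $\mathfrak a$ or $\mathfrak c$ at all. The cardinal $\covED$ is defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Each of the following implies that there is a pseudocompact MAD family.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{case:sc} $\mathfrak s=\mathfrak c$.
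\item\label{case:ultra} $\mathfrak b<\mathfrak s$, and the ultrapower $\omega^\omega/p$ has cofinality $\mathfrak b$ for some $p\in\omega^*$.
\item\label{case:ed} $\mathfrak s<\min\{\mathfrak b,\covED\}$.
\item\label{case:sb} $\mathfrak s=\mathfrak b$.
\end{enumerate}
\end{theorem}

Both (a) and (b) imply \ref{case:sc}. By an observation of Nyikos (Lemma~\ref{lem:nyikos}), \ref{case:ultra} holds if there is a $P_{\mathfrak b^+}$-point. So the $P_{\mathfrak c}$-point in (b) can be replaced by a $P_{\mathfrak b^+}$-point, however large $\mathfrak c$ is. Since $\nonM=\max\{\mathfrak b,\covED\}$ \cite{HMM}, condition \ref{case:ed} holds if $\mathfrak s<\mathfrak b<\nonM$. Combining the theorem with (c), (e) and the inequality $\mathfrak s\leq\covED$, we obtain the following.

\begin{corollary}\label{cor:dichotomy}
If there is no pseudocompact MAD family, then either
\begin{enumerate}[label=\textup{(\Alph*)}]
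\item $\mathfrak s=\covED<\mathfrak b=\nonM<\mathfrak c$, or
\item $\mathfrak b<\mathfrak s<\mathfrak c$, $\mathfrak s\leq\mathfrak a$, and $\cf(\omega^\omega/p)>\mathfrak b$ for every $p\in\omega^*$.
\end{enumerate}
In particular, $\mathfrak b$, $\mathfrak s$ and $\mathfrak c$ are pairwise distinct.
\end{corollary}

We have not been able to rule out (A) and (B), so Problem~\ref{prob:main} is not settled here.

Case \ref{case:sc} rests on a generic existence theorem, a counterpart for $\mathfrak s$ of the main result of \cite{RY}.

\begin{theorem}\label{thm:generic}
If $\mathfrak s=\mathfrak a=\mathfrak c$, then every almost disjoint family of size less than $\mathfrak c$ is contained in a pseudocompact MAD family.
\end{theorem}

Under this hypothesis $\mathfrak b$ may be small, and the diagonalization of \cite{RY} is not available. We replace it by a dichotomy. For each sequence of finite sets, either a small extension gives it an accumulation point once and for all, or the sets it needs can be added at every later stage. The other three cases adapt the tree method that Shelah \cite{Shelah} devised for completely separable MAD families, as developed in \cite{RS,MRS}. We apply it to sets which meet the terms of a given sequence in arbitrarily many points, and we let the tree branch along transfinite chains. In all cases the last step joins members of a MAD family in pairs, a device that goes back to Mr\'owka \cite{Mrowka}.

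\section{Preliminaries}\label{sec:prelim}

An \emph{AD family} is a set of infinite subsets of $\omega$ with pairwise finite intersections. It may be finite, but MAD families are required to be infinite. The ideal generated by $\mathcal A$ and the finite sets is $\mathcal I(\mathcal A)$, and $\mathcal I^+(\mathcal A)$ is its complement. For any $\mathcal G\subseteq\mathcal P(\omega)$, the notation $Y\perp\mathcal G$ means that $Y\cap G$ is finite for all $G\in\mathcal G$. In $\Psi(\mathcal A)=\omega\cup\mathcal A$ the integers are isolated, and the sets $\{a\}\cup(a\setminus n)$ form a base at $a\in\mathcal A$.

A set $S$ \emph{splits} $Y$ if $Y\cap S$ and $Y\setminus S$ are infinite. The cardinals $\mathfrak s$, $\mathfrak b$, $\mathfrak d$ and $\mathfrak a$ are the least sizes of a splitting family, an unbounded family, a dominating family and a MAD family; see \cite{Blass}. Mildenberger \cite{Mildenberger} proved that $\mathfrak s\leq\cf(\mathfrak d)$. Hence $\mathfrak c$ is regular if $\mathfrak s=\mathfrak c$.

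The ideal $\EDfin$ consists of the subsets of $\Delta=\{(k,j):j\leq k<\omega\}$ whose vertical sections have bounded size. The cardinal $\covED$ is the least size of a subfamily of $\EDfin$ from which no infinite subset of $\Delta$ is almost disjoint. The next two facts are known (see \cite{HMM} and \cite{BM}), and their proofs are short.

\begin{lemma}\label{lem:s-ed}
$\mathfrak s\leq\covED$.
\end{lemma}

\begin{proof}
Each member of $\EDfin$ is covered by finitely many graphs of functions $f$ with $f(k)\leq k$. Given fewer than $\mathfrak s$ such functions, take an infinite $I$ that is split by no set $\{k:f(k)<qk\}$ with $q$ rational. Each sequence $f(k)/k$ converges along $I$. If $r\in[0,1]$ is none of the limits, then $\{(k,\lfloor rk\rfloor):k\in I\}$ is almost disjoint from all the graphs.
\end{proof}

\begin{lemma}[Nyikos]\label{lem:nyikos}
If $p$ is a $P_{\mathfrak b^+}$-point, then $\mathfrak b<\mathfrak s$ and $\cf(\omega^\omega/p)=\mathfrak b$.
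\end{lemma}

\begin{proof}
Given $\mathfrak b$ sets, some member of $p$ is split by none of them, so $\mathfrak b<\mathfrak s$. Let $\{f_\alpha:\alpha<\mathfrak b\}$ be an unbounded family of increasing functions. Suppose $g$ bounds it modulo $p$, and let $Z$ be an infinite pseudointersection of the sets $\{n:f_\alpha(n)\leq g(n)\}$. Then $n\mapsto g(\min(Z\setminus n))$ eventually dominates every $f_\alpha$, which is impossible. So $\cf(\omega^\omega/p)\leq\mathfrak b$, and the reverse inequality holds for every free ultrafilter.
\end{proof}

As in \cite{RY}, a \emph{fin-sequence} is a sequence $C=(C_n)_{n\in\omega}$ of pairwise disjoint nonempty finite subsets of $\omega$, and $\pi_C(a)=\{n:a\cap C_n\neq\varnothing\}$. For infinite $I\subseteq\omega$, the \emph{subsequence} $C\restriction I$ lists $(C_n)_{n\in I}$ in order. A \emph{selector} of $C$ is a set consisting of one point from each $C_n$. A set $a$ is \emph{$C$-full} if $\pi_C(a)$ is cofinite.

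We need two topological facts.

\begin{proposition}[{\cite[Proposition~2.1]{RT}}]\label{prop:criterion}
An AD family $\mathcal A$ is pseudocompact if and only if all fin-sequences have accumulation points in $\Exp(\Psi(\mathcal A))$.
\end{proposition}

\begin{proposition}[{\cite[Lemma~2.2]{GHRTT}, \cite[Lemma~2.3]{RY}}]\label{prop:accumulation}
A nonempty $\mathcal B\subseteq\mathcal A$ is an accumulation point of a fin-sequence $C$ if and only if the following holds. Whenever $F\subseteq\mathcal B$ is finite and $X\subseteq\omega$ almost contains each member of $\mathcal B$, infinitely many $C_n$ are contained in $X$ and meet every member of $F$.
\end{proposition}

\begin{corollary}\label{cor:filter}
Let $\mathcal A$ be AD, let $C$ be a fin-sequence, and let $\mathcal F$ be a proper filter containing the cofinite sets. Put $\mathcal B=\{a\in\mathcal A:\pi_C(a)\in\mathcal F\}$. Suppose that for every $I\in\mathcal F$, every selector of $C\restriction I$ has infinite intersection with a member of $\mathcal B$. Then $\mathcal B$ is an accumulation point of $C$.
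\end{corollary}

\begin{proof}
Clearly $\mathcal B\neq\varnothing$. If $F$ and $X$ violate Proposition~\ref{prop:accumulation}, then the set $I$ of all $n$ such that $C_n$ meets each member of $F$ and $C_n\not\subseteq X$ belongs to $\mathcal F$. A selector of $C\restriction I$ disjoint from $X$ is almost disjoint from all members of $\mathcal B$.
\end{proof}

\begin{definition}
Let $\mathcal A$ be AD and let $C$ be a fin-sequence.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal A$ \emph{decides} $C$ if $\pi_C(a)$ is finite or cofinite for every $a\in\mathcal A$.
\item $\mathcal A$ \emph{settles} $C$ if $C$ has a subsequence $D$ such that every selector of $D$ has infinite intersection with some $D$-full member of $\mathcal A$.
\item $\mathcal A$ is \emph{rich} for $C$ if $C$ has a subsequence $D$ such that $\mathfrak c$ many members of $\mathcal A$ are $D$-full.
\end{enumerate}
\end{definition}

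The last two properties pass to larger AD families. If $\mathcal A$ settles $C$, then $C$ has an accumulation point: apply Corollary~\ref{cor:filter} to $D$ and the cofinite filter. If $|\mathcal A|<\mathfrak s$, then $\mathcal A$ decides a subsequence of any given fin-sequence. A MAD family settles each sequence that it decides. This recovers the result of \cite{CorralRodrigues} that a pseudocompact MAD family exists when $\mathfrak a<\mathfrak s$.

Both of our constructions end with the following lemma.

\begin{lemma}\label{lem:joining}
Let $\mathcal M$ be a MAD family such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{join:a} every $Y\in\mathcal I^+(\mathcal M)$ has infinite intersection with $\mathfrak c$ many members of $\mathcal M$, and
\item\label{join:b} for every fin-sequence $C$, either $\mathcal M$ settles $C$ or $\mathcal M$ is rich for $C$.
\end{enumerate}
Then every $\mathcal D\subseteq\mathcal M$ of size less than $\mathfrak c$ is contained in a pseudocompact MAD family.
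\end{lemma}

\begin{proof}
Fix $q\in\omega^*$. Let $\mathscr R$ be the set of fin-sequences $D$ such that $\mathfrak c$ many members of $\mathcal M$ are $D$-full. List, in order type at most $\mathfrak c$, all pairs $(D,Y)\in\mathscr R\times\mathcal I^+(\mathcal M)$. For each pair in turn, choose two members $u,v$ of $\mathcal M\setminus\mathcal D$, distinct and not chosen before, such that $u$ is $D$-full and $v\cap Y$ is infinite. This is possible because fewer than $\mathfrak c$ sets are excluded at each step. Replace each chosen pair $u,v$ by $u\cup v$. The result is a MAD family $\mathcal A\supseteq\mathcal D$, and each member of $\mathcal M$ is contained in a member of $\mathcal A$. In particular, $\mathcal A$ settles every sequence that $\mathcal M$ settles.

By \ref{join:b} and Proposition~\ref{prop:criterion}, it remains to find an accumulation point for each $D\in\mathscr R$. We apply Corollary~\ref{cor:filter} with $\mathcal F=q$. Let $Y$ be a selector of $D\restriction I$, where $I\in q$. If $Y\in\mathcal I^+(\mathcal M)$, the set $u\cup v$ formed for $(D,Y)$ is $D$-full and has infinite intersection with $Y$. Otherwise finitely many members of $\mathcal A$ almost cover $Y$, and one of them, say $a$, satisfies $\pi_D(a\cap Y)\in q$.
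\end{proof}

\section{\texorpdfstring{The construction under $\mathfrak s=\mathfrak c$}{The construction under s=c}}

\begin{definition}
A \emph{promise} is a pair $(D,\mathcal P)$, where $D$ is a fin-sequence and $\mathcal P$ is an AD family. An infinite AD family $\mathcal A$ \emph{keeps} this promise if $\mathcal P\subseteq\mathcal A$ and $\mathcal A\setminus\mathcal P$ has $|\mathcal A|$ many $D$-full members. It keeps a set of promises if it keeps each of them.
\end{definition}

If $\mathcal A$ keeps a promise, then so does every AD family $\mathcal A'\supseteq\mathcal A$ with $|\mathcal A'|=|\mathcal A|$. In this section, \emph{small} means infinite and of size less than $\mathfrak c$. The next lemma is the dichotomy mentioned in the introduction. The sets joined in its proof serve only for the argument; they are not joined in the construction.

\begin{lemma}\label{lem:promise}
Let $\mathcal P$ be a small AD family which keeps a set $\mathscr P$ of promises and decides $D$. Assume that no small AD family containing $\mathcal P$ both keeps $\mathscr P$ and settles $D$. Let $\mathcal A\supseteq\mathcal P$ be a small AD family which keeps $\mathscr P$, and suppose that $\mathcal A\setminus\mathcal P$ has at least as many $D$-full members as other members. Then $D$ has a selector $Y\perp\mathcal A$.
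\end{lemma}

\begin{proof}
Fix an injection $e$ from the members of $\mathcal A\setminus\mathcal P$ which are not $D$-full to those which are. Let $\mathcal A'$ be obtained from $\mathcal A$ by replacing each pair $a,e(a)$ by $a\cup e(a)$. Then $\mathcal A'$ is an AD family of size $|\mathcal A|$ which contains $\mathcal P$ and decides $D$.

Let $(D',\mathcal P')\in\mathscr P$, so that $\mathcal P'\subseteq\mathcal P$. Send each member of $\mathcal A$ to the member of $\mathcal A'$ containing it. This map is at most two-to-one, takes $\mathcal A\setminus\mathcal P'$ into $\mathcal A'\setminus\mathcal P'$, and preserves $D'$-fullness. Hence $\mathcal A'$ keeps $\mathscr P$.

By assumption, $\mathcal A'$ does not settle $D$. So some selector $Y$ of $D$ is almost disjoint from all $D$-full members of $\mathcal A'$. Since $\mathcal A'$ decides $D$, we have $Y\perp\mathcal A'$, and therefore $Y\perp\mathcal A$.
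\end{proof}

We restate and prove Theorem~\ref{thm:generic}.

\begin{unnumberedtheorem}
If $\mathfrak s=\mathfrak a=\mathfrak c$, then every almost disjoint family of size less than $\mathfrak c$ is contained in a pseudocompact MAD family.
\end{unnumberedtheorem}

Here, as usual in statements of generic existence, the given family is understood to be infinite.

\begin{proof}
Recall that $\mathfrak c$ is regular. Let $\mathcal D$ be a small AD family, and list all fin-sequences as $(C^\alpha)_{\alpha<\mathfrak c}$. We build increasing continuous sequences of small AD families $\mathcal A_\alpha$ and of sets of promises $\mathscr P_\alpha$, for $\alpha<\mathfrak c$. We start with $\mathcal A_0=\mathcal D$ and $\mathscr P_0=\varnothing$, and maintain the following.
\begin{enumerate}[label=(\arabic*)]
\item\label{inv:keep} $\mathcal A_\alpha$ keeps $\mathscr P_\alpha$.
\item\label{inv:sel} If a small AD family $\mathcal A$ keeps $\mathscr P_\alpha$ and $(D,\mathcal P)\in\mathscr P_\alpha$, then $D$ has a selector $Y\perp\mathcal A$.
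\item\label{inv:new} If $(D,\mathcal P)\in\mathscr P_{\alpha+1}$, then $\mathcal A_{\alpha+1}\setminus\mathcal A_\alpha$ has a $D$-full member.
\end{enumerate}

Given $\mathcal A_\alpha$ and $\mathscr P_\alpha$, use $|\mathcal A_\alpha|<\mathfrak s$ to find a subsequence $D^\alpha$ of $C^\alpha$ decided by $\mathcal A_\alpha$.

\emph{Case 1: some small AD family $\mathcal A'\supseteq\mathcal A_\alpha$ keeps $\mathscr P_\alpha$ and settles $D^\alpha$.} Fix such an $\mathcal A'$ and let $\mathscr P_{\alpha+1}=\mathscr P_\alpha$.

\emph{Case 2: there is no such family.} Let $\mathscr P_{\alpha+1}=\mathscr P_\alpha\cup\{(D^\alpha,\mathcal A_\alpha)\}$. Clause \ref{inv:sel} holds for the new promise by Lemma~\ref{lem:promise}, and it persists for the old ones. Now add $|\mathcal A_\alpha|$ many selectors of $D^\alpha$ to $\mathcal A_\alpha$, one at a time. At each step the current family has size $|\mathcal A_\alpha|$, so it keeps $\mathscr P_\alpha$, and all its new members are $D^\alpha$-full. Thus Lemma~\ref{lem:promise} supplies the next selector. Call the resulting family $\mathcal A'$.

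In either case $\mathcal A'$ is small and keeps $\mathscr P_{\alpha+1}$. Every stage that creates a promise also adds sets, so $|\mathscr P_{\alpha+1}|\leq|\mathcal A'|$. Go through the promises $(D,\mathcal P)\in\mathscr P_{\alpha+1}$ and add one selector of $D$ for each, using \ref{inv:sel}. The size of the family does not change, so $\mathscr P_{\alpha+1}$ is kept throughout. This gives $\mathcal A_{\alpha+1}$.

At a limit $\delta<\mathfrak c$ take unions. The family $\mathcal A_\delta$ is small by regularity, and \ref{inv:sel} is inherited. To check \ref{inv:keep}, consider a promise $(D^\beta,\mathcal A_\beta)$ made at a stage $\beta<\delta$. Let $\nu$ be the number of $D^\beta$-full members of $\mathcal A_\delta\setminus\mathcal A_\beta$. By \ref{inv:keep}, $|\mathcal A_\gamma|\leq\nu$ whenever $\beta<\gamma<\delta$. By \ref{inv:new}, $|\delta\setminus\beta|\leq\nu$. Therefore $|\mathcal A_\delta|\leq\nu\cdot\nu=\nu$, as required.

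Extend $\bigcup_{\alpha<\mathfrak c}\mathcal A_\alpha$ to a MAD family $\mathcal M$. If Case~1 held at stage $\alpha$, then $\mathcal M$ settles $C^\alpha$. If Case~2 held, then $\mathcal M$ is rich for $C^\alpha$ by \ref{inv:new}. For $Y\in\mathcal I^+(\mathcal M)$, the infinite sets $a\cap Y$ with $a\in\mathcal M$ form a MAD family on $Y$, so there are $\mathfrak a=\mathfrak c$ many of them. Lemma~\ref{lem:joining} completes the proof.
\end{proof}

If $\mathfrak s=\mathfrak c$, then either $\mathfrak a<\mathfrak s$ or $\mathfrak a=\mathfrak c$. So Theorem~\ref{thm:main}\ref{case:sc} is proved.

\section{The construction from chains}\label{sec:tree}

Fix an AD family $\mathcal A$ and a fin-sequence $C$. A set $X\subseteq\omega$ is \emph{narrow} if $\sup_n|X\cap C_n|<\infty$, and \emph{wide} otherwise. Let $\mathcal K=\mathcal K(\mathcal A,C)$ be the possibly improper ideal generated by $\mathcal A$ and the narrow sets. Sets outside $\mathcal K$ are \emph{large}. Put
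\[
 W(X)=\{a\in\mathcal A:a\cap X\text{ is wide}\}.
\]
If $F\subseteq\mathcal A$ is finite and $X\setminus\bigcup F$ is narrow, then $W(X)\subseteq F$ by almost disjointness. It follows that
\begin{equation}\label{eq:K}
 X\in\mathcal K\iff W(X)\text{ is finite and }X\setminus\textstyle\bigcup W(X)\text{ is narrow}.
\end{equation}

A \emph{chain} is a $\subseteq^*$-decreasing sequence $T=(T_\xi)_{\xi<\theta}$ of subsets of $\omega$. A single set counts as a chain of length $1$. For $t\leq\theta$, let
\[
 \mathcal G(T,t)=\{\omega\setminus T_\xi:\xi<t\}\cup\{T_t\},
\]
where $T_t$ is omitted if $t=\theta$. Thus $Y\perp\mathcal G(T,t)$ says that $Y$ leaves the chain exactly at $t$.

\begin{definition}\label{def:adequate}
Let $\kappa$ be regular and uncountable. A sequence $(T^\alpha)_{\alpha<\kappa}$ of chains, of lengths $\theta_\alpha$, is \emph{adequate} if the following hold for all $\mathcal A$ and $C$ and every large $X$.
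\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} There are $\alpha<\kappa$ and $\xi<\theta_\alpha$ such that $X\cap T^\alpha_\xi$ and $X\setminus T^\alpha_\xi$ are large.
\item\label{S2} Let $\mathcal G=\mathcal H\cup\bigcup_{\alpha<\beta}\mathcal G(T^\alpha,t_\alpha)$, where $\beta<\kappa$, $t_\alpha\leq\theta_\alpha$, and $\mathcal H\subseteq\mathcal P(\omega)$ has size less than $\kappa$. If $X\cap G\in\mathcal K$ for all $G\in\mathcal G$, then there is a wide $Y\subseteq X$ with $Y\perp\mathcal G$.
\end{enumerate}
\end{definition}

The rest of Theorem~\ref{thm:main} follows from the next two statements. The lemma is proved in Section~\ref{sec:adequate}.

\begin{lemma}\label{lem:adequate}
Each of the hypotheses \ref{case:ultra}, \ref{case:ed} and \ref{case:sb} of Theorem~\ref{thm:main} implies that there is an adequate sequence.
\end{lemma}

\begin{theorem}\label{thm:tree}
If there is an adequate sequence, then there is a pseudocompact MAD family of size $\mathfrak c$.
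\end{theorem}

Fix an adequate sequence $(T^\alpha)_{\alpha<\kappa}$. A \emph{node} is a sequence $\eta$ of some length $\ell(\eta)<\kappa$ such that $\eta(\alpha)\in(\theta_\alpha+1)\times2^\omega$ for all $\alpha<\ell(\eta)$. Suppose that some nodes are \emph{marked}, and that each marked node $\eta$ carries exactly one object: an infinite set $a_\eta\subseteq\omega$, or a function $\varphi_\eta:\omega\to2^\omega$. If $\eta$ carries no function, let $\varphi_\eta$ be constant with value the zero sequence. The family $\mathcal G_\eta$ consists of the following sets, for all $\alpha<\ell(\eta)$, where $\eta(\alpha)=(t,x)$:
\begin{itemize}
\item the members of $\mathcal G(T^\alpha,t)$;
\item the sets $\{m:\varphi_{\eta\restriction\alpha}(m)\restriction k\neq x\restriction k\}$, for $k\in\omega$;
\item the set $a_{\eta\restriction\alpha}$, if it is defined.
\end{itemize}
These data form a \emph{marking} if $a_\eta\perp\mathcal G_\eta$ whenever $a_\eta$ is defined.

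By looking at the first place where two nodes differ, we see that
\begin{equation}\label{eq:cover}
 \text{if $\eta,\nu$ are incomparable, then $G\cup G'=\omega$ for some $G\in\mathcal G_\eta$ and $G'\in\mathcal G_\nu$.}
\end{equation}
Also, $a_\eta\in\mathcal G_\nu$ if $\eta\subsetneq\nu$. So sets carried by different nodes of a marking are almost disjoint. They form the \emph{AD family of the marking}.

A node $\tau$ is \emph{free} if no marked node $\eta$ satisfies $\tau\subseteq\eta$. Marking $\tau$ affects $\mathcal G_\eta$ only when $\tau\subsetneq\eta$. We shall mark only free nodes, so $\mathcal G_\eta$ never changes once $\eta$ is marked. The following lemma is proved in Section~\ref{sec:extension}.

\begin{lemma}[Extension lemma]\label{lem:extension}
Consider a marking with fewer than $\mathfrak c$ marked nodes, and let $\mathcal A$ be its AD family. Let $C$ be a fin-sequence with $\omega\notin\mathcal K(\mathcal A,C)$. Then there are a free node $\tau$, an ordinal $t\leq\theta_{\ell(\tau)}$ and a wide set $Y$ such that
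\[
 Y\perp\mathcal G_\tau\cup\mathcal G(T^{\ell(\tau)},t).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
List the fin-sequences as $(C^\gamma)_{\gamma<\mathfrak c}$, each occurring $\mathfrak c$ times. Start with the empty marking, take unions at limits, and mark at most one node at each stage. At stage $\gamma$, let $C=C^\gamma$ and let $\mathcal A$ be the AD family of the current marking.

\emph{Case 1: no node has been reserved for $C$, and $\omega\notin\mathcal K(\mathcal A,C)$.} Take $\tau$, $t$ and $Y$ from Lemma~\ref{lem:extension}. Since $Y$ is wide, there are $n_0<n_1<\cdots$ and distinct points $y_s\in Y\cap C_{n_{|s|}}$, for $s\in2^{<\omega}$. Mark $\tau$ with a function $\varphi_\tau$ such that $\varphi_\tau(y_s)$ extends $s$ for every $s$. Declare $\tau$ \emph{reserved} for $C$, and record $t$, the $n_k$ and the $y_s$.

\emph{Case 2: a node $\tau$ has been reserved for $C$.} With the recorded $t$, the nodes $\tau^\frown(t,x)$, for $x\in2^\omega$, are pairwise incomparable. Fewer than $\mathfrak c$ nodes are marked, so some $\eta=\tau^\frown(t,x)$ is free. Mark it with
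\[
 a_\eta=\{y_{x\restriction k}:k\in\omega\}.
\]
This set is contained in the set $Y$ used when $\tau$ was reserved, and $\varphi_\tau(y_{x\restriction k})$ converges to $x$. Hence $a_\eta\perp\mathcal G_\eta$. Note that $a_\eta$ is a selector of $(C_{n_k})_{k\in\omega}$.

In the remaining case do nothing. Let $\mathcal M$ be the AD family of the final marking. If a node is reserved for $C$, then Case~2 occurs $\mathfrak c$ times for $C$, and $\mathcal M$ is rich for $C$. Since $\mathcal K(\mathcal A,C)\subseteq\mathcal K(\mathcal M,C)$ for $\mathcal A\subseteq\mathcal M$, we conclude that
\begin{equation}\label{eq:rich}
 \omega\notin\mathcal K(\mathcal M,C)\ \Longrightarrow\ \mathcal M\text{ is rich for }C.
\end{equation}

We verify the hypotheses of Lemma~\ref{lem:joining}. Let $X\in\mathcal I^+(\mathcal M)$. Choose a fin-sequence $C$ of subsets of $X$ with $|C_n|=n+1$, as follows. If only finitely many members of $\mathcal M$ have infinite intersection with $X$, take all $C_n$ outside these members. Otherwise fix distinct such members $a_i$, for $i\in\omega$, and arrange that each $a_i$ contains infinitely many $C_n$. In both cases $\omega\notin\mathcal K(\mathcal M,C)$ by \eqref{eq:K}. By \eqref{eq:rich}, $\mathfrak c$ many members of $\mathcal M$ have infinite intersection with $X$. This proves \ref{join:a}, and shows that no infinite set is almost disjoint from all members of $\mathcal M$. In particular $\mathcal M\neq\varnothing$, so some node was reserved and $|\mathcal M|=\mathfrak c$. Thus $\mathcal M$ is MAD.

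For \ref{join:b}, by \eqref{eq:rich} we may assume that $\omega\in\mathcal K(\mathcal M,C)$. Passing to a subsequence, we find $B\in\mathcal I(\mathcal M)$ and $k\in\omega$ with $|C_n\setminus B|=k$ for all $n$. Apply maximality $k$ times, once for each position in $C_n\setminus B$. This gives a subsequence $D$ whose union is almost covered by a finite $F\subseteq\mathcal M$. Thinning out once more, we may assume that $F$ decides $D$. Every selector of $D$ has infinite intersection with some member of $F$, and that member is $D$-full. So $\mathcal M$ settles $C$.

The family given by Lemma~\ref{lem:joining} is obtained by joining pairs of members of $\mathcal M$, so it has size $\mathfrak c$.
\end{proof}

\section{Proof of the extension lemma}\label{sec:extension}

We first show that largeness survives countably many refinements.

\begin{lemma}\label{lem:pplus}
Let $\mathcal A$ be AD and let $C$ be a fin-sequence. If $X_0\supseteq X_1\supseteq\cdots$ are large, then some large $X\subseteq X_0$ is almost contained in every $X_k$.
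\end{lemma}

\begin{proof}
Suppose not. We choose distinct $a_i\in\mathcal A$ and wide sets $Y_i\subseteq a_i\cap X_i$, each almost contained in every $X_k$. Given $a_j$ for $j<i$, each set $X_k\setminus\bigcup_{j<i}a_j$ is wide. So there are distinct $n_k$, for $k\geq i$, such that
\[
 F_k=(C_{n_k}\cap X_k)\setminus\bigcup_{j<i}a_j
\]
has at least $k$ elements. The set $Z=\bigcup_{k\geq i}F_k\subseteq X_i$ is wide and almost contained in every $X_k$. By assumption it is not large, so \eqref{eq:K} gives some $a_i\in W(Z)$. This $a_i$ differs from the earlier ones. Let $Y_i=Z\cap a_i$.

The set $X=\bigcup_iY_i$ is almost contained in every $X_k$, because $Y_i\subseteq X_k$ for $i\geq k$. It is large, since $W(X)$ is infinite. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
Say that $X$ \emph{follows} a node $\eta$ if $X$ is large and $X\cap G\in\mathcal K$ for all $G\in\mathcal G_\eta$. In that case every large $X'\subseteq^*X$ follows $\eta$ too. By \eqref{eq:cover}, the nodes followed by a given set are pairwise comparable. By hypothesis, $\omega$ follows the empty node.

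\smallskip
\emph{Claim 1. If $X$ follows $\eta$, then some subset of $X$ follows an immediate successor of $\eta$.}

Let $\alpha=\ell(\eta)$. If $X\setminus T^\alpha_\xi$ is large for some $\xi$, let $t$ be the least such $\xi$ and put $X'=X\setminus T^\alpha_t$. Otherwise put $t=\theta_\alpha$ and $X'=X$. Then $X'$ is large, and $X'\cap G\in\mathcal K$ for all $G\in\mathcal G(T^\alpha,t)$. Since $\mathcal K$ is an ideal, we can choose $x\in2^\omega$ digit by digit so that all the sets $\{m\in X':\varphi_\eta(m)\restriction k=x\restriction k\}$ are large. Lemma~\ref{lem:pplus} gives a large subset of $X'$ almost contained in each of them. It follows $\eta^\frown(t,x)$, because $a_\eta\in\mathcal K$ if $a_\eta$ is defined.

\smallskip
\emph{Claim 2. If $X$ follows $\eta$, then two subsets of $X$ follow incomparable extensions of $\eta$.}

Take $\alpha$ and $\xi$ from \ref{S1}. For every $t\leq\theta_\alpha$, some member of $\mathcal G(T^\alpha,t)$ almost contains $T^\alpha_\xi$ or its complement. So $X$ follows no node of length greater than $\alpha$. The union $\nu$ of the nodes followed by $X$ is therefore a node. It extends $\eta$, and it is the longest node followed by $X$. By Claim~1, some $X_0\subseteq X$ follows an immediate successor $\nu_0$ of $\nu$. As $X$ does not follow $\nu_0$, there is $G\in\mathcal G_{\nu_0}$ such that $X\cap G$ is large. By Claim~1 again, some $X_1\subseteq X\cap G$ follows an immediate successor $\nu_1$ of $\nu$. Since $X_1\subseteq G$, we have $\nu_1\neq\nu_0$.

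\smallskip
Using Claim~2, choose sets $X_s$ and nodes $\eta_s$, for $s\in2^{<\omega}$, such that $X_s$ follows $\eta_s$, the sets $X_{s^\frown0}$ and $X_{s^\frown1}$ are subsets of $X_s$, and $\eta_{s^\frown0}$ and $\eta_{s^\frown1}$ are incomparable extensions of $\eta_s$. For $z\in2^\omega$, let $\tau_z=\bigcup_k\eta_{z\restriction k}$. These are nodes because $\cf(\kappa)>\omega$, and they are pairwise incomparable. A marked node extends at most one of them, so some $\tau=\tau_z$ is free.

By Lemma~\ref{lem:pplus}, some large set is almost contained in every $X_{z\restriction k}$, and it follows $\tau$. By Claim~1, some set $X$ follows a node $\nu=\tau^\frown(t,x)$. The family $\mathcal G_\nu$ has the form described in \ref{S2}, so there is a wide $Y\perp\mathcal G_\nu$. As $\mathcal G_\nu$ contains $\mathcal G_\tau\cup\mathcal G(T^{\ell(\tau)},t)$, we are done.
\end{proof}

\section{Existence of adequate sequences}\label{sec:adequate}

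We prove Lemma~\ref{lem:adequate} after three auxiliary lemmas. In the first two, $\mathcal A$ is an AD family and $C$ is a fin-sequence. The first one will give \ref{S2}. Its use of $\mathfrak b$ is of the same kind as in \cite{RS} and \cite[Lemma~4.1]{RY}.

\begin{lemma}\label{lem:avoid}
Let $X$ be large and let $\mathcal G\subseteq\mathcal K$. Suppose that
\[
 |\mathcal G|<\covED\qquad\text{and}\qquad\Bigl|\bigcup_{G\in\mathcal G}W(G)\Bigr|<\mathfrak b.
\]
Then there is a wide $Y\subseteq X$ with $Y\perp\mathcal G$. In particular, this holds if $|\mathcal G|<\min\{\mathfrak b,\covED\}$.
\end{lemma}

\begin{proof}
Let $\mathcal A_0=\bigcup_{G\in\mathcal G}W(G)$. We first find a wide $Z\subseteq X$ whose intersection with each member of $\mathcal A_0$ is narrow. If $W(X)$ is finite, then $Z=X\setminus\bigcup W(X)$ works, by \eqref{eq:K}. Otherwise fix distinct $a_i\in W(X)$, for $i\in\omega$. Since $|\mathcal A_0|<\mathfrak b$, there is $g\in\omega^\omega$ such that each $a\in\mathcal A_0$ satisfies $a\cap a_i\subseteq g(i)$ for all but finitely many $i$. Choose distinct $m_i$ such that $(X\cap a_i\cap C_{m_i})\setminus g(i)$ has at least $i$ elements. The union $Z$ of these finite sets is wide, and $Z\perp\mathcal A_0$.

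By \eqref{eq:K}, $Z\cap G$ is narrow for every $G\in\mathcal G$. Choose distinct $n_k$ and pairwise disjoint sets $F_{k,j}\subseteq Z\cap C_{n_k}$ of size $k+1$, for $(k,j)\in\Delta$. For each $G\in\mathcal G$, the set
\[
 \{(k,j)\in\Delta:F_{k,j}\cap G\neq\varnothing\}
\]
belongs to $\EDfin$. As $|\mathcal G|<\covED$, some infinite $E\subseteq\Delta$ is almost disjoint from all these sets. Then $Y=\bigcup_{(k,j)\in E}F_{k,j}$ is wide and $Y\perp\mathcal G$.
\end{proof}

A family $\mathcal S$ is \emph{block-splitting} if for every partition of $\omega$ into finite intervals, some $S\in\mathcal S$ contains infinitely many of the intervals and is disjoint from infinitely many others. Kamburelis and W\k{e}glorz \cite{KW} showed that there is such a family of size $\max\{\mathfrak b,\mathfrak s\}$.

\begin{lemma}\label{lem:block}
If $\mathcal S$ is block-splitting and $X$ is large, then $X\cap S$ and $X\setminus S$ are large for some $S\in\mathcal S$.
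\end{lemma}

\begin{proof}
If $W(X)$ is finite, put $X_i=X\setminus\bigcup W(X)$ for all $i\in\omega$. Otherwise put $X_i=X\cap a_i$, where the $a_i\in W(X)$ are distinct. Each $X_i$ is wide. By \eqref{eq:K}, a set is large if its intersection with every $X_i$ is wide. Choose consecutive intervals $Q_k$ so that, for each $i\leq k$, the interval $Q_k$ contains some $C_n$ with $|C_n\cap X_i|\geq k$. Take $S\in\mathcal S$ for this partition. Then $X_i\cap S$ and $X_i\setminus S$ are wide for all $i$.
\end{proof}

When $\mathfrak b<\mathfrak s$, no family of $\mathfrak b$ sets is splitting. Under \ref{case:ultra}, however, $\mathfrak b$ chains suffice. The idea of splitting the members of an ultrafilter along a chain is due to Balcar and Vojt\'a\v s \cite{BV}. For related arguments about ultrapowers and $\mathfrak s$, see \cite{BM}.

\begin{lemma}\label{lem:chains}
Assume $\mathfrak b<\mathfrak s$ and $\cf(\omega^\omega/p)=\mathfrak b$, where $p\in\omega^*$. Then $\cf(\mathfrak s)\geq\mathfrak b$, and there are chains $T^\alpha$ of lengths $\theta_\alpha\leq\mathfrak s$, for $\alpha<\mathfrak b$, such that
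\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ch:a} $\{T^\alpha_\xi:\alpha<\mathfrak b,\ \xi<\theta_\alpha\}$ is block-splitting, and
\item\label{ch:b} if $\theta_\alpha=\mathfrak s$, then $T^\alpha$ has no infinite pseudointersection.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{f_\alpha:\alpha<\mathfrak b\}$ be cofinal modulo $p$, with each $f_\alpha$ increasing and $f_\alpha(n)>n$. Fix $\alpha$. Put $m_0=0$, $m_{j+1}=f_\alpha(m_j)$ and $L_j=[m_j,m_{j+1})$. For one of the two parities of $j$, the union of the corresponding $L_j$ belongs to $p$. Merge each $L_j$ of that parity with $L_{j+1}$. Let $h_\alpha(n)$ be the index of the interval containing $n$ in the resulting partition. For a set of $n$ in $p$, the function $h_\alpha$ is constant on $[n,f_\alpha(n))$. Let $p_\alpha=\{A:h_\alpha^{-1}[A]\in p\}$, a free ultrafilter.

Given an interval partition $Q$, let $E_\alpha(Q)$ be the set of all $k$ such that $h_\alpha^{-1}[\{k\}]$ contains an interval of $Q$. Choose $g$ such that every $[n,g(n))$ contains an interval of $Q$. If $f_\alpha$ dominates $g$ modulo $p$, then $E_\alpha(Q)\in p_\alpha$. Thus
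\begin{equation}\label{eq:E}
 \text{for every $Q$ there is $\alpha<\mathfrak b$ with $E_\alpha(Q)\in p_\alpha$.}
\end{equation}

To see that $\cf(\mathfrak s)\geq\mathfrak b$, let $\nu<\mathfrak b$, and let $\mathcal S_i\subseteq\mathcal P(\omega)$ have size less than $\mathfrak s$ for $i<\nu$. We show that $\bigcup_i\mathcal S_i$ is not splitting. Since $\mathfrak b<\mathfrak s$, there is an infinite $Z_i$ which is split by no $h_\alpha^{-1}[S]$ with $\alpha<\mathfrak b$ and $S\in\mathcal S_i$. Then no $h_\alpha[Z_i]$ is split by a member of $\mathcal S_i$. As $\nu<\mathfrak b$, there is an interval partition $Q$ such that each $Z_i$ meets all but finitely many of its intervals. Take $\alpha$ from \eqref{eq:E}. The infinite set $E_\alpha(Q)$ is almost contained in every $h_\alpha[Z_i]$, so it is split by no member of $\bigcup_i\mathcal S_i$.

Now fix a splitting family $\{S_\xi:\xi<\mathfrak s\}$. For each $\alpha$, recursively choose $R^\alpha_\xi\in p_\alpha$ which is almost contained in all earlier $R^\alpha_\zeta$ and is not split by $S_\xi$. Continue as long as this is possible and $\xi<\mathfrak s$. We obtain a chain of length $\theta_\alpha\leq\mathfrak s$ with no pseudointersection in $p_\alpha$. If $\theta_\alpha=\mathfrak s$, it has no infinite pseudointersection at all. Put $T^\alpha_\xi=h_\alpha^{-1}[R^\alpha_\xi]$. Since $h_\alpha$ is finite-to-one, \ref{ch:b} holds.

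For \ref{ch:a}, given $Q$, take $\alpha$ from \eqref{eq:E}. There is $\xi<\theta_\alpha$ such that $E_\alpha(Q)\setminus R^\alpha_\xi$ is infinite. The set $E_\alpha(Q)\cap R^\alpha_\xi$ is in $p_\alpha$, so it is infinite too. Hence $T^\alpha_\xi$ contains infinitely many intervals of $Q$ and misses infinitely many.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adequate}]
In each case we verify \ref{S2} by applying Lemma~\ref{lem:avoid} to the family $\{X\cap G:G\in\mathcal G\}$.

Assume \ref{case:ed}. Let $\kappa=\mathfrak s^+$, and let the $T^\alpha$ be chains of length $1$ which list, with repetitions, a splitting family $\mathcal S$ of size $\mathfrak s$. In \ref{S2} we have $|\mathcal G|\leq\mathfrak s$, so Lemma~\ref{lem:avoid} applies. If \ref{S1} failed for $X$, then for each $S\in\mathcal S$ one of $X\cap S$ and $X\setminus S$ would be in $\mathcal K$. Lemma~\ref{lem:avoid}, applied to these sets, would give an infinite subset of $X$ split by no member of $\mathcal S$.

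Assume \ref{case:sb}. Let $\kappa=\mathfrak b$, and let the $T^\alpha$ be chains of length $1$ which list a block-splitting family. Lemma~\ref{lem:block} gives \ref{S1}. In \ref{S2} we have $|\mathcal G|<\mathfrak b=\mathfrak s\leq\covED$ by Lemma~\ref{lem:s-ed}, so Lemma~\ref{lem:avoid} applies.

Finally, assume \ref{case:ultra}. Let $\kappa=\mathfrak b$ and take the chains from Lemma~\ref{lem:chains}. Again Lemma~\ref{lem:block} gives \ref{S1}. Let $X$, $\beta$, $(t_\alpha)_{\alpha<\beta}$, $\mathcal H$ and $\mathcal G$ be as in \ref{S2}. Fix $\alpha<\beta$, and put $N_\xi=X\setminus T^\alpha_\xi$ for $\xi<t_\alpha$. These sets are $\subseteq^*$-increasing and belong to $\mathcal K$. So the sets $W(N_\xi)$ are finite and increase with $\xi$, and their union is countable. Since $\beta<\mathfrak b$ and $|\mathcal H|<\mathfrak b$, it follows that
\[
 \Bigl|\bigcup_{G\in\mathcal G}W(X\cap G)\Bigr|<\mathfrak b.
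\]

We claim that $t_\alpha<\mathfrak s$. Otherwise $t_\alpha=\theta_\alpha=\mathfrak s$, which has uncountable cofinality. Then $W(N_\xi)$ is eventually equal to a finite set $F$. Let $B=\bigcup F$. Every $N_\xi\setminus B$ is narrow, while $X\setminus B$ is wide. Choose an infinite $I$ along which $|(C_n\cap X)\setminus B|$ tends to infinity. The integers
\[
 k_\xi=\limsup_{n\in I}|(C_n\cap N_\xi)\setminus B|
\]
are nondecreasing in $\xi$, so they have a constant value $k$ from some $\zeta$ on. The set $J=\{n\in I:|(C_n\cap N_\zeta)\setminus B|=k\}$ is infinite. For each $\xi\geq\zeta$ and all but finitely many $n\in J$, the set $(C_n\cap N_\xi)\setminus B$ contains $(C_n\cap N_\zeta)\setminus B$ and has at most $k$ elements, so the two are equal. Hence the infinite set
\[
 \bigcup_{n\in J}(C_n\cap X)\setminus(B\cup N_\zeta)
\]
is almost contained in every $T^\alpha_\xi$. This contradicts Lemma~\ref{lem:chains}\ref{ch:b} and proves the claim.

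Since $\beta<\mathfrak b\leq\cf(\mathfrak s)$, the claim gives $|\mathcal G|<\mathfrak s\leq\covED$. So Lemma~\ref{lem:avoid} applies, and \ref{S2} holds.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
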